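# The Complexity of Sculpting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher-dimensional automaton (HDA) can be sculpted if it embeds into a single hypercube. Fahrenberg, Johansen, Trotter and Ziemiański showed how to decide this, in time $2^{O(n\log n)}$ for $n$ transitions, and left the complexity open. We decide it in time $2^{O(n)}$. We also prove that the problem is NP-complete, and we determine, for all bounds on dimension, depth and number of holes, whether it is polynomial or NP-complete. A second algorithm tests at most $\min\{(h!)^\beta,h^m\}$ candidates for an HDA with depth $h$, $\beta$ holes and $m$ universal labels. A constant-factor saving in either exponent would give an exponential saving for satisfiability with clauses of unbounded width.

## 1. Introduction

Higher-dimensional automata [Pra91, vG06] extend transition systems with squares, cubes and higher cells, which record that several events run at once. Their transitions do not come with events attached. Pratt [Pra00] proposed *sculpting* as a remedy: start from a hypercube with one axis per event, and carve the intended behavior out of it. Fahrenberg, Johansen, Trotter and Ziemiański [FJTZ21] made this precise. They showed that sculptures correspond to regular ST-structures, to regular Chu spaces over $\mathbf 3$, and to Euclidean cubical complexes.

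The main contribution of [FJTZ21] is a procedure for recognizing sculptures. Opposite sides of a filled square must be the same event, which sorts the $n$ transitions into $m\le n$ *universal labels*. An HDA can be sculpted iff these labels can be merged further in a consistent way, so it suffices to try all their partitions. There are $m^{(1-o(1))m}$ of these, and $m=n$ if there are no squares. A backtracking variant is also given there. The exact complexity and the existence of faster algorithms are left open, and we know of no later progress.

The choices come from holes. In an empty square the events of the two paths can be matched in one way, and in an empty hexagon in three. Different choices interact for two reasons: no two states may receive the same set of events, and all events must fit into one linear order.

Our main result, Theorem 4.6, removes the logarithm from the exponent: sculptability is decidable in time $2^{O(n)}$. We cut the HDA into halves which cannot collide. Although a sculpture may take order $n\log n$ bits to describe, $O(n)$ bits suffice for everything the halves need to know about each other, including the order of their events. Table 1 lists our other results. Here the depth $h$ is the length of a longest run, and the number of holes $\beta$ is the first Betti number.

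| Class of HDA | Complexity of sculptability | Where |
|---|---|---|
| all | time $2^{O(n)}$ | Thm. 4.6 |
| all | time $\min\{(h!)^\beta,h^m\}\cdot\lvert Q\rvert^{O(1)}$ | Thm. 3.3 |
| $\beta=0$, or $h$ and $\beta$ both bounded | polynomial | Thm. 3.3 |
| $h\le2$ | polynomial | Prop. 3.4 |
| dimension 1, $\beta$ bounded | polynomial | Prop. 3.5 |
| dimension 1, $h=3$ | NP-complete | Thm. 5.1 |
| dimension 2, $\beta=1$ | NP-complete | Thm. 5.4 |

*Table 1. Results of this paper.*

Related embedding problems have a long history. Havel and Morávek [HM72] described subgraphs of hypercubes by edge colorings, and Wild [Wil92] studied cover-preserving embeddings into Boolean lattices. NP-completeness is known for subgraphs of hypercubes [APP84], for embeddings into two consecutive layers [Her14, Pál18], and for weak embeddings of posets into a given Boolean lattice [Pál18]. Hardness of sculpting is therefore to be expected, and our depth-three gadgets are in the spirit of [Pál18]. We know of no single-exponential algorithm in this literature, nor of an analysis in terms of holes.

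Subexponential algorithms for $k$-SAT, refuting the Exponential Time Hypothesis, were announced in October 2026; see [B+26]. We neither use these algorithms nor assume that hypothesis. A direct Boolean encoding of a sculpture has order $n\log n$ variables, so a $2^{o(N)}$ bound for SAT on $N$ variables does not by itself give our main result. Our lower bounds are stated as reductions.

**Structure of the paper.** Section 2 recalls the definitions and reduces sculpting to a problem about sets attached to states. Section 3 analyzes a version of the backtracking procedure of [FJTZ21]. Section 4 contains the single-exponential algorithm and Section 5 the hardness results. Section 6 collects these into a dichotomy. One proof is deferred to the appendix.

## 2. HDA, Sculptures, and Placements

**Higher-dimensional automata.** A *precubical set* $Q$ has sets $Q_k$ of $k$-cells and face maps $s_i,t_i:Q_k\to Q_{k-1}$ for $1\le i\le k$. These satisfy $x_iy_j=y_{j-1}x_i$ for $i<j$ and $x,y\in\{s,t\}$. Cells of dimension $0,1,2$ are *states*, *transitions* and *squares*. A transition $e$ leads from $s_1e$ to $t_1e$, and a *run* is a directed path of transitions. An *HDA* is a finite precubical set with an initial state $I$ from which every state can be reached.

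A cell $q$ has a *lower corner* $q^-$ and an *upper corner* $q^+$, obtained by applying only $s$-maps or only $t$-maps. The *universal label* $\lambda(e)$ is the class of $e$ under the equivalence generated by $s_iq\sim t_iq$ for squares $q$. For a $k$-cell $q$, let $\lambda_i(q)$ be the label of the transition which leaves $q^-$ in direction $i$. We use two facts from [FJTZ21, Sec. 2]:

- Passing to $s_iq$ or $t_iq$ deletes the $i$-th entry of $(\lambda_1(q),\dots,\lambda_k(q))$.
- Any two consecutive entries are $\lambda(s_2z),\lambda(s_1z)$ for some square $z$.

We write $n=|Q_1|$, $m$ for the number of universal labels, $h$ for the length of a longest run, and $\beta=\dim H_1(Q;\mathbb Q)$.

**Sculptures.** The *bulk* $\mathbf B^d$ has cells $\{0,*,1\}^d$, where $s_i$ and $t_i$ replace the $i$-th $*$ by $0$ and $1$. An HDA is *sculptable* if it has an injective precubical map into a bulk which sends $I$ to $(0,\dots,0)$.

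Call $Q$ *simple* if no two cells have the same pair of corners, and *graded* if all runs from $I$ to the same state have the same length, the *level* of that state. Both properties are necessary for sculptability and can be checked in polynomial time. Our algorithms assume them. In particular $|Q|\le|Q_0|^2\le(n+1)^2$.

**Placements.** We write $S+a$ for $S\cup\{a\}$.

**Definition 2.1.** A *placement* of a precubical set assigns to each state $v$ a finite set $\varphi(v)\subset\mathbb Q$ of *colors* such that:

- (P1) for each transition $e$ from $u$ to $v$, there is $c(e)\notin\varphi(u)$ with $\varphi(v)=\varphi(u)+c(e)$;
- (P2) $\varphi$ is injective;
- (P3) $c(s_2q)<c(s_1q)$ for each square $q$.

A placement of an HDA is *rooted* if $\varphi(I)=\emptyset$.

By (P1) and (P3), the four states of a square receive sets $S$, $S+a$, $S+b$, $S+a+b$. Hence $c(e)$ depends only on $\lambda(e)$.

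**Lemma 2.2.** *A simple HDA is sculptable iff it has a rooted placement.*

*Proof.* Given an embedding, let $\varphi(v)$ be the set of coordinates in which the image of $v$ is $1$.

Conversely, index the coordinates of a bulk by the colors in increasing order. For a $k$-cell $q$, the colors of $\lambda_1(q),\dots,\lambda_k(q)$ increase strictly by (P3), and they lie outside $\varphi(q^-)$ by (P1). Send $q$ to the cell with $*$ at these colors, $1$ on $\varphi(q^-)$, and $0$ elsewhere. This commutes with the face maps, because $(s_iq)^-=q^-$ and $(t_iq)^-$ is reached from $q^-$ by a transition labeled $\lambda_i(q)$. The image of $q$ determines $\varphi(q^-)$ and $\varphi(q^+)$, and hence determines $q$. ∎

## 3. Repairing Along a Spanning Tree

Let $\mathcal U$ be the set of universal labels. Fix a spanning tree of runs from $I$, and let $x_v\in\mathbb Z^{\mathcal U}$ be the sum of the labels on the tree run to $v$. For a transition $e$ from $u$ to $v$ put
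$$r_e=x_u+\lambda(e)-x_v .$$
Each $r_e$ is the image under $\lambda$ of a $1$-cycle, and $\lambda$ annihilates boundaries of squares. So the $r_e$ span a space of dimension at most $\beta$.

For an equivalence $\sim$ on $\mathcal U$, write $x/{\sim}$ for the image of $x$ in $\mathbb Z^{\mathcal U/\sim}$. The following is a form of the proper event identifications of [FJTZ21] which can be checked in polynomial time.

**Definition 3.1.** The equivalence $\sim$ is *balanced* if $r_e/{\sim}=0$ for all $e$. It is *proper* if, in addition:

- the $x_v/{\sim}$ are pairwise distinct $0/1$-vectors;
- the arcs $[\lambda(s_2q)]\to[\lambda(s_1q)]$, for squares $q$, form no directed cycle or loop.

**Lemma 3.2.** *$Q$ is sculptable iff it has a proper equivalence. Every balanced refinement of a proper equivalence is proper.*

*Proof.* For a rooted placement, having the same color is proper. For a proper $\sim$, number the classes along the arcs and let $\varphi(v)$ be the support of $x_v/{\sim}$. This is a rooted placement, so Lemma 2.2 applies. An entry above $1$, a coincidence of two vectors, and a directed cycle all persist when classes are merged. This gives the second claim. ∎

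In particular, sculptability is in NP.

**Theorem 3.3.** *Sculptability is decidable in time $\min\{(h!)^\beta,h^m\}\cdot|Q|^{O(1)}$.*

*Proof.* Start with equality as $\sim$. While $\sim$ is not balanced, choose $e$ with $r_e/{\sim}\ne0$ and *repair* it as follows. Until $r_e/{\sim}=0$, pick a class with a positive coefficient, and branch over the classes with a negative coefficient with which to merge it. Accept if some branch ends in a proper equivalence.

Suppose that $\sim$ refines a proper equivalence $\approx$. Since $r_e/{\approx}=0$, some merge on offer still refines $\approx$. So one branch ends in a balanced refinement of $\approx$, which is proper.

The coefficients of $r_e/{\sim}$ sum to zero. If the positive ones sum to $j$, then $j\le h$, there are at most $j$ choices, and each choice decreases $j$. Hence a repair has at most $h!$ outcomes. When $r_e$ is chosen, it is linearly independent of the vectors repaired before, since those vanish modulo $\sim$. So a branch contains at most $\beta$ repairs. It also contains fewer than $m$ merges, each with at most $h$ choices. ∎

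**Proposition 3.4.** *Sculptability is decidable in polynomial time if $h\le2$.*

*Proof.* Since $Q$ is simple, every nonzero $r_e$ compares two runs with labels $ab$ and $a'b'$ and with different middle states. A proper equivalence cannot identify $a$ with $a'$. So it identifies $a$ with $b'$ and $a'$ with $b$. These pairs generate a balanced equivalence which refines every proper one, and we test only this equivalence. ∎

**Proposition 3.5.** *For fixed $\beta$, sculptability of one-dimensional HDA is decidable in polynomial time.*

*Proof.* Repeatedly delete states with one incoming and no outgoing transition. This does not affect the answer, because such a transition can be given a color of its own. Unless only $I$ remains, every leaf of the spanning tree is now an end of one of the $\beta$ transitions outside the tree. So each level has at most $2\beta$ states.

Up to renaming of colors, the sets on one level are described by the sizes of the regions of their Venn diagram. There are at most $(h+1)^{4^\beta}$ such descriptions. Condition (P1) links only consecutive levels, (P2) concerns one level at a time, and (P3) is void. So we can compute, level by level, which descriptions occur in a rooted placement of the levels so far.

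To pass to the next level, give each of its states the set of one predecessor plus one color, and check (P1) and (P2). That color is one of the at most $2\beta h$ colors on the present level, or one of $2\beta$ unused ones. ∎

## 4. Sculptures Can Be Recognized in Single-Exponential Time

We solve a more general problem by recursion. In this section, connectivity refers to the undirected graph of states and transitions, and $\delta W$ is the set of transitions with exactly one end in $W$.

**Definition 4.1.** A *task* $(H,A,\alpha)$ consists of:

- a finite precubical set $H$ of dimension at most two;
- a set $A$ of states, the *pins*, such that every state can be reached from a pin;
- a finite set $\alpha(a)\subset\mathbb Q$ for each pin $a$.

A *solution* is a placement of $H$ which extends $\alpha$.

By Lemma 2.2, $Q$ is sculptable iff its $2$-skeleton, with the single pin $I$ and $\alpha(I)=\emptyset$, has a solution. From now on $n$ is the number of transitions of the task at hand.

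Colors which occur in $\alpha$ are *old*, and all others are *new*. An old color is *active* if some component of $H$ has a pin with it and a pin without it. In a solution $\varphi$, the two *sides* of a color $c$ are $U_c=\{v:c\in\varphi(v)\}$ and its complement. The complement is closed under predecessors, so each of its components contains a pin. Call $\varphi$ *normal* if every component of $U_c$ contains a pin when $c$ is old, and $U_c$ is connected or empty when $c$ is new.

**Lemma 4.2.** *A solvable task has a normal solution. In a normal solution, the old colors which occur on transitions are exactly the active ones.*

*Proof.* On each component of each $U_c$ which has no pin, replace $c$ by a new color very close to $c$, using different colors for different components. Such a component is closed under successors, so (P1) persists. Closeness preserves (P2) and (P3).

An old color occurs on a transition iff both its sides meet some component of $H$. By normality, both sides then contain pins of that component. ∎

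**The separator.** Fix a normal solution with $n\ge1$, and let $\mathcal C$ be the set of colors of transitions. For $c\in\mathcal C$, choose a side $F_c$ which spans at most $n/2$ transitions, and call it the *far side*. Put $D(v)=\{c\in\mathcal C:v\in F_c\}$.

Given a ranking of $\mathcal C$, unrelated to the order of $\mathbb Q$, partition the states into *classes*. The class $V_c$ holds the states for which $c$ is the first element of $D(v)$, and one further class holds those with $D(v)=\emptyset$. Let $E$ be the set of transitions between different classes, and $B$ the set of their ends. For a random ranking this is min-wise hashing [Bro97]; compare also the random partitions of [CKR04].

**Lemma 4.3.** *Each class spans at most $n/2$ transitions, and each square with a side in $E$ has all four states in $B$. For some ranking, $\sum_{c\in\mathcal C}|F_c\cap B|\le2n$.*

*Proof.* We have $V_c\subseteq F_c$. The further class spans no transition, because every transition changes $D$.

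On a square, $D$ takes values $S$, $S+a$, $S+b$, $S+a+b$. If the first element of $S+a+b$ lies in $S$, then all four states lie in one class. If it is $a$, say, then both sides of color $a$ lie in $E$.

Now rank uniformly at random. The ends of a transition have sets $S$ and $S+c$. The transition lies in $E$ iff $c$ is first in $S+c$, which has probability $1/(|S|+1)$. It then contributes at most $2|S|+1$ to $\sum_{b\in B}|D(b)|=\sum_c|F_c\cap B|$. So the expectation of this sum is at most $2n$. ∎

Put $f(W)=|\delta W|+|W\cap B|$. This function is subadditive under unions. Since $\delta F_c$ is the set of transitions of color $c$, the ranking of Lemma 4.3 gives
$$\sum_{c\in\mathcal C}f(F_c)\le3n.\tag{1}$$

**Describing the interface.** We use the theorem on *important cuts* [Mar06, CLL09]; see [CFK+15, Sec. 8.2]. Let $X$ be a nonempty set of vertices of a multigraph, let $z\notin X$ be a vertex, and let $t\ge0$. Say that a set $W$ *grows from* $X$ if $X\subseteq W$ and every component of $W$ meets $X$. In time $4^t$ times a polynomial, one can list at most $4^t$ sets which avoid $z$ and have at most $t$ boundary edges, with the following property: every set which grows from $X$, avoids $z$ and has at most $t$ boundary edges is contained in a listed set.

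**Lemma 4.4.** *Suppose that $W$ grows from $X$. For a decoder who knows $H$, $B$ and $X$, the set $W\cap B$ can be recorded in $O(1+f(W))$ bits. Decoding takes time $2^{O(f(W))}$ times a polynomial.*

*Proof.* Add a vertex $z$ adjacent to every state of $B$. Then $W$ has exactly $t=f(W)$ boundary edges, so it lies in a listed set $W^*$. Moreover $|W^*\cap B|\le t$. Record $t$ in unary, the index of $W^*$, and $W\cap B$ as a subset of $W^*\cap B$. ∎

This describes one color cheaply once a starting point is known. Naming a starting point for each color, in the order of the colors, would still cost order $n\log n$ bits. The next lemma avoids this by reordering the colors so that starting points can be passed from one color to the next.

**Lemma 4.5.** *Given a task and a set $B$ of at most $2n$ states, one can compute a list of $2^{O(n)}$ extensions of $\alpha$ to $A\cup B$, in time $2^{O(n)}$ times a polynomial, with the following property. If $\varphi$ is a normal solution satisfying (1), then some solution obtained from $\varphi$ by renaming new colors restricts to a member of the list.*

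*Proof.* Call $c\in\mathcal C$ *tied* if $F_c$ meets $A$, and *floating* otherwise. By normality and Lemma 4.2:

- Every old color in $\mathcal C$ is tied. For a new tied color, $F_c\cap A=A$. In both cases $F_c$ grows from $F_c\cap A$.
- A floating color is new, and $F_c=U_c$ is connected.

Call a floating color *visible* if $F_c$ meets $B$.

*Step 1: reordering.* Draw an arc $c\to c'$ if $c=c(s_1q)$ and $c'=c(s_2q)$ for some square $q$. Then $c'<c$, and one of the states of $q$ lies in $F_c\cap F_{c'}$.

For floating $c$, choose a set $\Omega(c)$ which minimizes $f$ among the connected sets that contain $F_c$ and meet $B$. Choose also a state $\kappa(c)\in\Omega(c)\cap B$, the *key* of $c$. Order the keys by a fixed numbering of $B$. Colors for which no such set exists come last.

Add a node $\top$ with arcs to all floating colors. Run depth-first search from the tied colors in increasing order, and finally from $\top$. At each node, try the floating successors in the order of their keys. Arcs between colors lead to smaller colors, so every tied color which the search encounters is already finished. Hence all non-root nodes of the search forest are floating.

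Order the colors by their finishing times. The digraph is acyclic, so $c'$ precedes $c$ whenever $c\to c'$. The tied colors keep their relative order. Thus any renaming of the new colors which realizes this order on $\mathcal C$ gives a solution.

*Step 2: pruning.* Delete every non-root node which is not visible and has no visible descendant. Write $t(c)=f(F_c)$, and let $t(P)$ be the sum of $t$ along a path $P$. Let $c$ be a remaining non-root node and $P$ a downward path from $c$ to a visible node. The union of the far sides along $P$ is connected and meets $B$. So $\Omega(c)$ exists, and
$$\omega(c):=f(\Omega(c))\le t(P).$$

Call a node *principal* if it is a root, is visible, or has at least two children in the pruned forest. For a child $y$ of a principal node, let $P(y)$ be the downward path from $y$ to the first principal node $\bar y$, possibly $y$ itself. These paths partition the non-root nodes. We claim that
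$$\sum_y\omega(\bar y)\le6n\qquad\text{and}\qquad\sum_y\omega(y)\le9n.\tag{2}$$

If $\bar y$ is visible, then $\omega(\bar y)\le t(\bar y)$. Otherwise, use the path which goes from $\bar y$ to its second child and then follows first children to a leaf. That leaf is visible. With their starting nodes removed, these paths are disjoint, so (1) gives the first bound. The second follows from $\omega(y)\le t(P(y))+\omega(\bar y)$.

*Step 3: the record.* Record the shape of the pruned ordered forest, and mark its principal nodes. For each tied color, record whether it is old and which of its sides is far. This takes $O(n)$ bits. The decoder knows the active colors and their order, and therefore knows $F_c\cap A$ for every tied $c$. Now record the following from the roots downwards, using Lemma 4.4.

1. For a tied color $c$, record $F_c\cap B$, starting from $X=F_c\cap A$.

2. Let $c$ be principal with children $y_1,\dots,y_j$. If $c$ is tied, put $W_0=F_c$ and $X=F_c\cap A$. If $c$ is floating, put $W_0=\Omega(c)$ and $X=\{\kappa(c)\}$. Each $\Omega(y_i)$ is connected and meets $F_c$, so $W=W_0\cup\Omega(y_1)\cup\dots\cup\Omega(y_j)$ grows from $X$. Record $W\cap B$. The keys of $y_1,\dots,y_j$ form a *nondecreasing* sequence in this set, so they take only $|W\cap B|+j$ further bits. For $c=\top$, use $B$ in place of $W\cap B$.

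3. For each such child $y$, the set $W=\Omega(y)\cup\Omega(\bar y)\cup\bigcup_{c\in P(y)}F_c$ is connected. Record $W\cap B$, starting from $X=\{\kappa(y)\}$. With $2|W\cap B|$ further bits, indicate the element $\kappa(\bar y)$ and the subset $F_{\bar y}\cap B$.

By subadditivity, (1) and (2), the whole record has $O(n)$ bits.

The record gives the order of the tied and visible colors, as the postorder of the forest, together with their sides on $B$. The other floating colors occur nowhere on $A\cup B$. Inactive old colors are constant on each component of $H$, so they are determined by $\alpha$.

The decoder assigns to the recorded new colors rational values which respect the recorded order and avoid all old colors. Values for the remaining floating colors can be inserted by density. So the decoded extension is the restriction of a solution of the required kind. The list consists of the results of decoding all bit strings of the appropriate length, discarding those which do not parse. ∎

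**Theorem 4.6.** *After polynomial-time preprocessing, sculptability of an HDA with $n$ transitions is decidable in time $2^{O(n)}$.*

*Proof.* We solve a task $(H,A,\alpha)$ as follows. If $n=0$, then all states are pins, and we check that $\alpha$ is injective.

Otherwise, try every set $E$ of transitions whose set $B$ of ends contains all states of every square with a side in $E$. Try every extension $\alpha'$ from Lemma 4.5 which satisfies (P1) and (P3) on the transitions and squares whose states all lie in $B$. Delete $E$ and the squares with a side in $E$, and take $A\cup B$ as the pins. Every state can still be reached from a pin.

Put all components of what remains into one *group*. Split a group according to a color whenever that color is constant on the pins of each of its components, but not on the pins of the whole group. Continue until no split is possible. If each group has at most $n/2$ transitions, solve the groups recursively as tasks. Accept if, for some choice of $E$ and $\alpha'$, all groups are solvable.

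*Soundness.* Take a solution for each group. Perturb those of its colors which do not occur at its own pins, so that they avoid all colors of $\alpha'$. The union of these solutions satisfies (P1) and (P3).

For any two groups, there is a color which occurs at all pins of one and at no pin of the other. By reachability it occurs at all states of the first. By the perturbation it occurs at no state of the second. Hence (P2) holds.

*Completeness.* Take a normal solution, $E$ as in Lemma 4.3, and $\alpha'$ as in Lemma 4.5. Each remaining component lies in one class. Suppose that a final group meets two classes, and let $c$ be the first color in the ranking for which it meets $V_c$. Its components inside $V_c$ lie in $F_c$, and its other components avoid $F_c$. Then $c$ would split the group, a contradiction.

So each group lies in one class and has at most $n/2$ transitions. It is solved by restricting the renamed solution.

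*Running time.* Only the order type of the colors needs to be stored, so all tasks have size polynomial in $|Q|$. The running time satisfies
$$T(n)\le2^{O(n)}\,|Q|^{O(1)}\,\bigl(1+T(\lfloor n/2\rfloor)\bigr).$$
Hence $T(n)\le2^{O(n+n/2+\cdots)}|Q|^{O(\log n)}$. For the initial task $|Q|\le(n+1)^2$, so this is $2^{O(n)}$. ∎

## 5. Hardness for the Class of Sculptures

**Depth three.** We first show that Proposition 3.4 is sharp.

**Theorem 5.1.** *There is a linear-size reduction from 3-SAT to sculptability of one-dimensional HDA of depth three.*

*Proof.* We may assume that each clause has two or three literals on distinct variables, and that no two clauses share two literals. To achieve this, give each occurrence of a variable its own copy and link the copies by a cycle of implications [Tov84].

Level one has a state for each literal and each clause. On level two, a *pair* $\{a,b\}$ is a state with transitions from $a$ and $b$, and a *probe at* $a$ is a state whose only incoming transition comes from $a$. To *join* two states on level two is to add a state on level three with transitions from both. We add the following.

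- For each variable $v$, the pair $\{v,\neg v\}$. For each clause $C$ in which $v$ occurs, a probe $P_{C,v}$ at $C$, joined to this pair. List these probes and join consecutive ones.
- For $C=l_1\vee l_2$, the pair $H_C=\{l_1,l_2\}$.
- For $C=l_1\vee l_2\vee l_3$, the pair $\{l_2,l_3\}$ and a probe $H_C$ at $l_1$, joined to this pair.
- For each clause $C$, a probe $S_C$ at $C$, joined to $H_C$.

Consider a rooted placement, and name the colors on level one after their states. A pair $\{a,b\}$ receives $\{a,b\}$, and joined states receive intersecting sets. So $P_{C,v}$ receives $C$ and a literal of $v$, and this literal is the same for all $C$. Declare it false. Next, $H_C$ receives two literals of $C$, so $S_C$ receives $C$ and a literal of $C$. By (P2), that literal is true.

Conversely, take a satisfying assignment. Give $P_{C,v}$ the set consisting of $C$ and the false literal of $v$. Give $S_C$ the set $\{C,l\}$ for a true literal $l$ of $C$. If $H_C$ is a probe, give it $\{l_1,l\}$ if $l\ne l_1$, and $\{l_1,l_2\}$ otherwise. The sets on level two are distinct by our assumption on clauses.

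Give each state on level three the union of its two predecessors. These unions have the forms $\{C,v,\neg v\}$, $\{C,C',l\}$, $\{C,l_i,l_j\}$ and $\{l_1,l_2,l_3\}$, and they are distinct as well. ∎

Thus an algorithm with running time $2^{O(n^{1-\varepsilon})}$ would solve 3-SAT on formulas of size $s$ in time $2^{O(s^{1-\varepsilon})}$. This would contradict the Satisfiability Hypothesis [SH90, B+26].

**One hole.** In dimension two, squares can carry a label to distant parts of an HDA without creating holes. They also constrain the order of the colors, which is why the tests below may inspect only prefixes.

**Definition 5.2.** A *matching problem* has disjoint nonempty sets $A_1,\dots,A_T$ of *targets*, with union $A$. For $1\le j\le\beta$ and $1\le t\le T$, it has a word $C_{j,t}$ of length $|A_t|$, called a *chain of type* $t$. All letters are distinct from each other and from the targets.

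It also has a list of *tests* $(Y,Z)$. Here $Y$ is a concatenation of nonempty prefixes of chains of different types, and $Z\subseteq A$ has size $|Y|$.

A *solution* is a map $\pi$ which sends each $C_{j,t}$ bijectively onto $A_t$ and satisfies $\pi(Y)\ne Z$ for every test. The problem is *complete* if its tests include all $(C_{j,t},Z)$ with $Z\ne A_t$. Adding these tests does not change the solutions.

**Proposition 5.3.** *Let a complete matching problem have $s$ tests, and put $\rho=\lceil\log_2(s+\beta)\rceil+\beta+4$. In time polynomial in $s$, $|A|$ and $2^\beta$, one can construct a two-dimensional HDA which is sculptable iff the problem has a solution. It has exactly $\beta$ holes, $m=(\beta+1)|A|+\rho$, and $h\le|A|+\rho$.*

*Proof.* Add to the tests the $\beta$ *closing pairs* $(C_{j,1}\cdots C_{j,T},A)$, and number all the pairs $(Y_i,Z_i)$. Choose distinct subsets $S_i$ of a set of $\lceil\log_2(s+\beta)\rceil$ *tags*.

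The *fixed names* are the tags and $p,p',z,\ell_0,\dots,\ell_\beta$. The *free names* are the letters and the targets. Let $X_j$ be the set of letters of $C_{j,1},\dots,C_{j,T}$. Put $X_0=A$, and regard each target in $A_t$ as a chain of length one and type $t$. Order the names with the fixed ones first, followed by the free ones sorted by type.

*Construction.* We build a subcomplex $P$ of the bulk on all names, writing states as sets of names. For a set $S$ and words $U,V$, let $[S;U,V]$ be the filled rectangular grid whose states are the unions of $S$ with a prefix of $U$ and a prefix of $V$. The complex $P$ is the union of the following pieces, added in this order.

1. The $2$-skeleton of the cube on the fixed names.
2. For each chain $C$ in $X_j$, $0\le j\le\beta$, the $2$-skeleton of a product. One factor is the path of prefixes of $C$. The other is the cube of those sets of fixed names which contain $\ell_j$ and no other $\ell_{j'}$.
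3. For each $i$, two *rows* $(S,\sigma,W)$, namely $(S_i+z,\;p,\;Y_i)$ and $(S_i,\;p',\;Z_iz)$, with $Z_i$ listed in any order. Write $W=W_1\cdots W_g$, where each factor is a prefix of a chain or the letter $z$. The row contributes:
   - (a) the grid $[S;\sigma,W]$;
   - (b) the grids $[S+\sigma;W_1\cdots W_{k-1},W_k]$ for $2\le k\le g$;
   - (c) the grid $[S+\sigma;\ell_j,W_k]$ for each factor $W_k$ which comes from a chain in $X_j$.

Put $u_i=(S_i+z)\cup Y_i$ and $v_i=(S_i+z)\cup Z_i$. The HDA $Q$ arises from $P$ by identifying $u_i$ with $v_i$ for each closing pair.

*Holes and labels.* Each piece is simply connected and reachable from a state of piece 1. Each later piece meets the union of the earlier ones in a connected subcomplex:

- A piece of kind 2 meets it in a face of piece 1.
- A grid (a) meets it in the transition from $S$ to $S+\sigma$.
- A grid (b) meets it in the run from $S+\sigma$ which spells $W_1\cdots W_k$, together with the $z$-transition at $S+\sigma$ if $W_k=z$.
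- A grid (c) meets it in three of its four sides.

By van Kampen's theorem, $P$ is simply connected. So $Q$ has exactly $\beta$ holes.

A transition with a free name slides across squares, through (a), (b) and (c), into a piece of kind 2. There, all transitions with that name are equivalent. A transition with a fixed name slides into piece 1. So the universal labels are exactly the names, and the bounds on $m$, $h$ and the size follow.

Apart from $u_i$ itself, the only cells with $u_i$ as lower or upper corner are one incoming and one outgoing transition. The same holds for $v_i$. The other ends of these four transitions are distinct, so $Q$ is simple.

*From a sculpture to a solution.* A rooted placement colors the names, and it is injective on the names of each state. By the closing pairs, $X_j$ and $A$ have the same colors. Let $\pi$ send each letter to the target of its color. This is a bijection on each $X_j$. If $\pi(Y_i)=Z_i$ for a test, then $u_i$ and $v_i$ violate (P2). So all tests are passed, and completeness forces $\pi(C_{j,t})=A_t$.

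*From a solution to a sculpture.* Extend $\pi$ by the identity on targets and fixed names, and put $\varphi(S)=\pi(S)$. The closing pairs make $\varphi$ well defined on $Q$. The map $\pi$ is injective on each $X_j$ and each $Y_i$, which gives (P1). The two names of a square include a fixed name, or are two targets, or are letters of different types. So $\pi$ preserves their order, which gives (P3).

For (P2), take two states of $P$ with the same image. They have the same fixed names, and we may assume that both have free names.

- If some $\ell_j$ occurs, then both free parts lie in $X_j$.
- Otherwise the tags determine $i$. If $p$ occurs, then both free parts lie in $Y_i$.
- If $p'$ occurs, or if neither $p$ nor $z$ does, then both free parts lie in $Z_i$.

In these cases the two states are equal. In the remaining case the fixed part is $S_i+z$, and each free part is a prefix of $Y_i$ or all of $Z_i$. So the only possible coincidence is between $u_i$ and $v_i$. It is excluded for tests, and for closing pairs these two states are identified in $Q$. ∎

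**Theorem 5.4.** *Sculptability is NP-complete for two-dimensional HDA with exactly one hole.*

*Proof.* Take a 3-CNF formula whose clauses have distinct variables, and let $\beta=1$. Each variable $v$ gives a type with targets $v,\neg v$ and chain $x_vx'_v$. We read $\pi(x_v)$ as the true literal. A clause $l_1\vee l_2\vee l_3$ on variables $u,v,w$ gives the test $(x_ux_vx_w,\{\neg l_1,\neg l_2,\neg l_3\})$. Completing the problem adds polynomially many tests. Now apply Proposition 5.3. ∎

With longer chains, the same construction shows what it would take to improve Theorem 3.3. The proof is in Appendix A.

**Theorem 5.5.** *Let $0<\varepsilon<1$. Suppose that sculptability of two-dimensional HDA is decidable*

- *in time $m^{(1-\varepsilon)m}\,|Q|^{O(1)}$, or*
- *for some fixed number $\beta\ge1$ of holes, in time $(h!)^{(1-\varepsilon)\beta}\,|Q|^{O(1)}$.*

*Then, for every constant $C$, satisfiability of CNF formulas with $N$ variables and at most $N^C$ clauses of arbitrary width is decidable in time $O(2^{(1-\varepsilon/2)N})$.*

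A sculptable HDA has $h\le m$, so the first case covers running time $h^{(1-\varepsilon)m}|Q|^{O(1)}$ as well. We know of no such satisfiability algorithm for unbounded width.

## 6. Conclusion

Sculptures can be recognized in single-exponential time, and the difficulty of recognizing them is governed by depth and holes. The next theorem sums up the boundary.

**Theorem 6.1.** *Let $d_0\ge1$ and $h_0,\beta_0\ge0$ be integers or $\infty$. For HDA of dimension at most $d_0$ and depth at most $h_0$, with at most $\beta_0$ holes, sculptability is NP-complete if*

1. *$h_0\ge3$ and $\beta_0=\infty$, or*
2. *$d_0\ge2$, $h_0=\infty$ and $\beta_0\ge1$.*

*In all other cases it is decidable in polynomial time.*

*Proof.* Membership in NP follows from Lemma 3.2, and hardness from Theorems 5.1 and 5.4. In the other cases, either $h_0\le2$ and Proposition 3.4 applies, or $\beta_0$ is finite. If $\beta_0$ is finite and case 2 fails, then $h_0$ is finite, $\beta_0=0$, or $d_0=1$. Theorem 3.3 covers the first two possibilities and Proposition 3.5 the third. ∎

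We have not shown that $2^{O(n)}$ is optimal. Under the Satisfiability Hypothesis the exponent cannot be lowered to $n^{1-\varepsilon}$. Whether the new satisfiability algorithms can be combined with Section 4 to reach $2^{o(n)}$ remains open.

## Appendix A. Proof of Theorem 5.5

We store an assignment in permutations, following the idea of [LMS18], and guess multiplicities as in [CFG+17]. A test can inspect only one prefix of each type, so we first encode the assignment with the subcube batch code of [IKOS04].

Fix $\beta\ge1$ and a small $\delta>0$. Logarithms are binary. Put
$$w=\lceil(1-\delta)\log N\rceil,\qquad k=2^w,\qquad L=\lceil\log N\rceil,\qquad d=\lceil2\log\log N\rceil .$$

**Shortening the clauses.** We use Schuler's branching [Sch05]. While some clause has more than $2^d$ literals, either shorten it to its first $2^d$ literals, or set all of these literals to false. A branch has at most $N^C$ steps of the first kind and at most $N/2^d$ of the second. So we obtain $2^{O(N/\log N)}$ formulas of width at most $2^d$, one of which is satisfiable iff the input is. Discard those with an empty clause, and consider one of the others.

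**The code.** Take *buckets* indexed by $\{0,\dots,L\}^d$. There are $(L+1)^d=N^{o(1)}$ of them. Each bucket has the same number of positions, and each position holds an entry in $\mathbb F_2^w$. Store the variables, $w$ to an entry, in the buckets whose index has no zero coordinate. Let the bucket size be the least multiple of $\beta k$ which suffices. The total number of entries is
$$M=(1+o(1))\,N/w .$$

The *parity checks* require that, at each position, the entries along every axis-parallel line of buckets sum to zero. Any contents of the buckets without zero coordinate extend to entries which satisfy these checks.

If the checks hold, then any $2^d$ requested entries can be computed by reading at most one entry from each bucket. The places read depend only on the places requested. This is clear for $d=0$. For $d>0$, slice the buckets by their first coordinate and pair up the requests. If the two requests of a pair lie in the same slice, replace one of them by the $L$ other entries on its line in the first direction. Each slice now has at most $2^{d-1}$ requests, and induction applies.

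Thus the formula is satisfiable iff a system of $N^{O(1)}$ constraints is, namely the parity checks and the decoded clauses. Each constraint reads at most one entry from each bucket.

**The matching problem.** Divide each bucket into types of $\beta k$ positions, and each type into $\beta$ chains of $k$ positions. Each type has $k$ targets, so $|A|=M/\beta$.

For each chain, guess a multiset of $k$ vectors in $\mathbb F_2^w$, and write them on the targets of its type in a fixed order. There are at most $4^k$ guesses per chain, hence $4^M=2^{o(N)}$ in all.

Given $\pi$, define the $b$-th entry of a chain to be the sum of that chain's vectors over the image of its prefix of length $b$. Every sequence of entries arises in this way for some guess and some $\pi$: guess the multiset of its consecutive differences.

The entries read by a constraint belong to different types. For each choice of images of the corresponding prefixes which violates the constraint, add a test. Its $Y$ is the concatenation of the prefixes, and its $Z$ is the union of the images. Finally, complete the problem. The formula is satisfiable iff the matching problem has a solution for some guess.

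**The parameters.** The number of tests satisfies
$$s\le N^{O(1)}\,2^{k(L+1)^d}+M\,|A|^k,$$
so $\log s\le N^{1-\delta+o(1)}=o(M)$. Proposition 5.3 therefore yields, in total time $2^{o(N)}$, a list of HDA one of which is sculptable iff the input formula is satisfiable. Each has exactly $\beta$ holes, and
$$h\le(1+o(1))\frac M\beta,\qquad m=(1+o(1))\Bigl(1+\frac1\beta\Bigr)M .$$
Since $M\log M\le(1+o(1))N/(1-\delta)$, we obtain
$$\log\bigl((h!)^\beta\bigr)\le\frac{1+o(1)}{1-\delta}\,N,\qquad \log(m^m)\le\frac{1+o(1)}{1-\delta}\Bigl(1+\frac1\beta\Bigr)N .$$

In the second case of the theorem, take the given $\beta$ and a small $\delta$. In the first case, take $\beta$ large as well. In both cases, running the assumed algorithm on the whole list takes time $O(2^{(1-\varepsilon/2)N})$. ∎
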